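\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}

\begin{document}
\title{A short proof of Fenchel's conjecture on NEC groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fenchel's conjecture, a theorem since the 1950s, provides every co-compact Fuchsian group with a torsion-free normal subgroup of finite index. Bujalance, Cirre, Conder and Costa asked whether, in a proper non-Euclidean crystallographic group, such a subgroup can be chosen to contain orientation-reversing elements. By a case analysis they showed that it can, except possibly when the orbit space is a bordered surface of genus $0$. We prove their theorem with two homomorphisms, one for each sign of the signature, and no subcases. The first trades a cross-cap for a cone point of odd order, and the second has dihedral image. A separate short argument, by reduction modulo a prime, settles genus $0$ as well.
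\end{abstract}

\section{Introduction}
\label{introduction}

Let $\Gamma$ be a non-Euclidean crystallographic group (an NEC group), that is, a discrete co-compact group of isometries of the hyperbolic plane $\mathcal H$. It is \emph{Fuchsian} if all its elements preserve orientation, and \emph{proper} otherwise. A torsion-free normal subgroup $K$ of finite index in $\Gamma$ gives a closed surface $\mathcal H/K$ that covers the orbifold $\mathcal H/\Gamma$ regularly, and this surface is non-orientable exactly when some element of $K$ reverses orientation.

For Fuchsian groups, the existence of $K$ was conjectured by Fenchel. It was established by Nielsen, Bundgaard and Fox, with a later correction by Chau.

\begin{theorem}[\cite{nielsen,bundgaard-nielsen,fox,chau}]
\label{classical}
Every co-compact Fuchsian group has a torsion-free normal subgroup of finite index.
\end{theorem}

Bujalance, Cirre, Conder and Costa \cite{bccc} asked whether $\mathcal H/K$ can always be made non-orientable when $\Gamma$ is proper. Their main result is the following.

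\begin{theorem}[{\cite[Theorem 1.3]{bccc}}]
\label{main}
If $\Gamma$ is a proper NEC group whose orbit space is not a bordered surface of topological genus zero, then some torsion-free normal subgroup of finite index in $\Gamma$ contains orientation-reversing elements.
\end{theorem}

The general strategy in \cite{bccc} is to discard all the cross-caps or handles of $\mathcal H/\Gamma$ and apply Theorem~\ref{classical} to what is left. What is left need not be hyperbolic, however, and this leads to many special cases. Non-orientable orbit spaces are treated in three theorems, each with subcases, and one of these passes to a double cover and rearranges its fundamental polygon. (As noted in \cite{bccc}, the unbordered case also follows from work of Izquierdo \cite{izquierdo}.) Orientable orbit spaces require a generic argument and thirteen further constructions.

In this paper we prove Theorem~\ref{main} using two observations. First, a cross-cap can be replaced by a cone point of large odd order $q$. This costs only $2\pi/q$ in area, so the orbifold remains hyperbolic. Second, when there is a handle and a boundary component, a dihedral quotient works for every signature. Both observations grow out of special cases in \cite{bccc}. Glide reflections are sent to elements of order $3$ in two cases of the proof of Theorem~4.1 there, and our dihedral homomorphism extends cases (l) and (m) of the proof of Theorem~4.7 there. Our proof occupies Section~\ref{reversing}. Like the original, it takes for granted Theorem~\ref{classical} and the standard description of NEC groups by signatures, and it needs nothing else.

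For bordered orbit spaces of genus zero, the question was answered in \cite{bccc} for some signatures and left open for the others. Jones, Ma\v{c}aj and \v{S}ir\'a\v{n} \cite{jms} have since settled it for all hyperbolic triangle reflection groups, using quotients $\PSL(2,p)$. In Section~\ref{genus.zero}, which is independent of Section~\ref{reversing}, we show that such quotients serve for every proper NEC group. This gives an affirmative answer to \cite[Question 4.9]{bccc}, which as far as we know had remained open.

\section{Preliminaries}
\label{preliminaries}

We recall some standard facts, which go back to Wilkie \cite{wilkie} and Macbeath \cite{macbeath}; see also \cite[Chapter 0]{begg}. An NEC group $\Gamma$ has a \emph{signature}
\begin{equation}
\label{signature}
(g;\,\pm;\,[m_1,\ldots,m_r];\,\{\mathcal C_1,\ldots,\mathcal C_k\}),
\qquad \mathcal C_i=(n_{i1},\ldots,n_{is_i}),
\end{equation}
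where $g,r,k,s_i\ge0$ and $m_i,n_{ij}\ge2$. The surface $\mathcal H/\Gamma$ has genus $g$ and $k$ boundary components. It is orientable if the sign is $+$, and non-orientable (so that $g\ge1$) if the sign is $-$.

The \emph{canonical generators} of $\Gamma$ are $x_i$ $(1\le i\le r)$, $e_i$ $(1\le i\le k)$ and $c_{ij}$ $(1\le i\le k$, $0\le j\le s_i)$, together with $a_1,b_1,\ldots,a_g,b_g$ for sign $+$, or $d_1,\ldots,d_g$ for sign $-$. The $c_{ij}$ and the $d_i$ reverse orientation, and the others preserve it. The defining relations are
\begin{equation}
\label{short}
x_i^{m_i}=c_{ij}^{\,2}=(c_{i,j-1}c_{ij})^{n_{ij}}=1,\qquad c_{is_i}=e_ic_{i0}e_i^{-1},
\end{equation}
and, according to the sign, the \emph{long relation}
\[
[a_1,b_1]\cdots[a_g,b_g]\,x_1\cdots x_r\,e_1\cdots e_k=1
\quad\text{or}\quad
d_1^{\,2}\cdots d_g^{\,2}\,x_1\cdots x_r\,e_1\cdots e_k=1,
\]
where $[a,b]=a^{-1}b^{-1}ab$. We write $\Gamma^+$ for the Fuchsian group formed by the orientation-preserving elements of $\Gamma$. Two further standard facts will be needed.

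\begin{itemize}
\item[(A)] The elements $x_i$, $c_{ij}$ and $c_{i,j-1}c_{ij}$ have orders exactly $m_i$, $2$ and $n_{ij}$, and every non-trivial element of finite order in $\Gamma$ is conjugate to a power of one of them. Hence a homomorphism that preserves these orders has torsion-free kernel.

\item[(B)] The symbol \eqref{signature} is the signature of an NEC group if and only if the number
\[
\mu=\alpha g+k-2+\sum_{i=1}^r\Big(1-\frac1{m_i}\Big)+\frac12\sum_{i=1}^k\sum_{j=1}^{s_i}\Big(1-\frac1{n_{ij}}\Big)
\]
is positive, where $\alpha=2$ for sign $+$ and $\alpha=1$ for sign $-$. For the signature of $\Gamma$ we denote this number by $\mu(\Gamma)$. The area of $\mathcal H/\Gamma$ is $2\pi\mu(\Gamma)$.
\end{itemize}

\section{Orientation-reversing subgroups of proper NEC groups}
\label{reversing}

Let $\Gamma$ be as in Theorem~\ref{main}. If the sign is $+$, then $k\ge1$ because $\Gamma$ is proper, and so $g\ge1$ by hypothesis. Thus Theorem~\ref{main} follows from the two theorems below.

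\subsection{sign({\boldmath$\Gamma$}) = ``{\boldmath$-$}''}

\begin{theorem}
\label{minus}
An NEC group $\Gamma$ with signature \eqref{signature} and sign $-$ has a torsion-free normal subgroup of finite index containing an orientation-reversing element.
\end{theorem}

\begin{proof}
Choose an odd integer $q\ge3$ with $1/q<\mu(\Gamma)$, and consider the signature
\[
(g-1;\,\pm;\,[q,m_1,\ldots,m_r];\,\{\mathcal C_1,\ldots,\mathcal C_k\}),
\]
with sign $-$ if $g>1$ and sign $+$ if $g=1$. It has $\mu=\mu(\Gamma)-1+(1-1/q)>0$, so by (B) it belongs to an NEC group $\Delta$. The presentation of $\Delta$ arises from that of $\Gamma$ by replacing the generator $d_g$ with a generator $y$ satisfying $y^q=1$, and the factor $d_g^{\,2}$ of the long relation with $y$. Hence there is a homomorphism $\psi:\Gamma\to\Delta$ with
\[
\psi(d_g)=y^{(q+1)/2}
\]
that sends every other canonical generator to its namesake. By (A), applied to both groups, $\ker\psi$ is torsion-free.

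Apply Theorem~\ref{classical} to $\Delta^+$, and let $\Lambda$ be the intersection of the conjugates in $\Delta$ of the resulting subgroup. Then $\Lambda$ is torsion-free, normal and of finite index in $\Delta$. Its preimage $\psi^{-1}(\Lambda)$ is normal and of finite index in $\Gamma$, and is torsion-free because both $\Lambda$ and $\ker\psi$ are. It contains $d_g^{\,q}$, which reverses orientation since $q$ is odd.
\end{proof}

\subsection{sign({\boldmath$\Gamma$}) = ``{\boldmath$+$}'' \ (with {\boldmath$g\ge1$} and {\boldmath$k\ge1$})}

\begin{theorem}
\label{plus}
An NEC group $\Gamma$ with signature \eqref{signature}, sign $+$ and $g,k\ge1$ has a torsion-free normal subgroup of finite index containing an orientation-reversing element.
\end{theorem}

\begin{proof}
Let $T$ be the group of all rotations of finite order about the origin of the Euclidean plane, and let $u$ be the reflection in a line through the origin. Every $t\in T$ has a square root in $T$ and satisfies
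\begin{equation}
\label{dihedral}
(ut)^2=1,\qquad tut^{-1}=ut^{-2},\qquad [u,t]=t^2.
\end{equation}
Choose $X_i\in T$ of order $m_i$ and $t_{ij}\in T$ of order $n_{ij}$, and then choose $E_i,B\in T$ with
\[
E_i^{-2}=t_{i1}\cdots t_{is_i}\qquad\text{and}\qquad B^{-2}=X_1\cdots X_r\,E_1\cdots E_k,
\]
where an empty product is $1$. Define
\[
\phi(x_i)=X_i,\quad \phi(c_{ij})=u\,t_{i1}\cdots t_{ij},\quad \phi(e_i)=E_i,\quad \phi(a_1)=u,\quad \phi(b_1)=B,
\]
and $\phi(a_i)=\phi(b_i)=1$ for $i>1$.

By \eqref{dihedral}, each $\phi(c_{ij})$ has order $2$, and
\[
\phi(c_{i,j-1})\phi(c_{ij})=t_{ij},\qquad
E_i\,\phi(c_{i0})E_i^{-1}=uE_i^{-2}=\phi(c_{is_i}),\qquad
[\phi(a_1),\phi(b_1)]=B^2.
\]
So the relations \eqref{short} and the long relation are preserved, and $\phi$ extends to a homomorphism on $\Gamma$. Its image is generated by $u$ and finitely many elements of $T$, and is therefore a finite dihedral group. Its kernel is torsion-free by (A), and contains the orientation-reversing element $a_1c_{10}$.
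\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The case of genus zero}
\label{genus.zero}

In genus zero there is no cross-cap or handle to work with, and we use congruence quotients instead. The method is the one by which Long and Reid \cite{long-reid} found simple quotients of hyperbolic $3$-manifold groups: reduce matrices modulo a prime of degree one, and apply Dickson's list of subgroups. The idea of obtaining non-orientable surfaces from split primes appears in \cite{jms}, where it is carried out for triangle groups with explicit matrices.

We quote Dickson's list in the following form.

\begin{theorem}[Dickson; see {\cite[II.8.27]{huppert}}]
\label{dickson}
If $p\ge5$ is prime, then every proper subgroup of $\PSL(2,p)$ is metabelian or is isomorphic to ${\rm A}_4$, ${\rm S}_4$ or ${\rm A}_5$.
\end{theorem}

The next lemma is also known (see \cite{vww}), and we include its proof. Rings and their homomorphisms are unital.

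\begin{lemma}
\label{reduction}
A finitely generated subring $A$ of $\mathbb C$ has a homomorphism to $\mathbb F_p$ for infinitely many primes $p$.
\end{lemma}

\begin{proof}
By the Nullstellensatz, the quotient of the finitely generated $\mathbb Q$-algebra $\mathbb Q[A]$ by a maximal ideal is a number field. Write it as $\mathbb Q(\theta)$, where $\theta\ne0$ is an algebraic integer with minimal polynomial $f$. The image of $A$ lies in $\mathbb Z[1/M][\theta]\cong\mathbb Z[1/M][t]/(f)$ for some integer $M\ge1$, and this ring maps to $\mathbb F_p$ whenever $p\nmid M$ and $f$ has a root modulo $p$. There are infinitely many such $p$, by an argument of Schur: for large $n$, the integer $f(n!\,f(0))/f(0)$ is congruent to $1$ modulo $n!$ and exceeds $1$ in absolute value, so it has a prime factor greater than $n$.
\end{proof}

\begin{theorem}
\label{all}
Let $\Gamma$ be any proper NEC group. For infinitely many primes $p$ there is an epimorphism $\Gamma\to\PSL(2,p)$ whose kernel is torsion-free and contains orientation-reversing elements.
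\end{theorem}

\begin{proof}
The full isometry group of $\mathcal H$ is $\PGL(2,\mathbb R)$, which is a subgroup of $\PGL(2,\mathbb C)=\PSL(2,\mathbb C)$. So each element of $\Gamma$, whether or not it preserves orientation, is represented by a matrix in $\SL(2,\mathbb C)$, unique up to sign.

Being a non-elementary Fuchsian group, $\Gamma^+$ contains a free group of rank $2$. Choose $w\ne1$ in the second derived subgroup of that free group. By (A), there is a finite set $S\subset\Gamma\setminus\{1\}$ that contains $w^{60}$ and meets every conjugacy class of non-trivial elements of finite order. If $\gamma\in S$ has matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then at least one of $b$, $c$ and $a-d$ is non-zero. Choose such a number and call it $z_\gamma$.

Let $A$ be the ring generated by the matrix entries of the canonical generators of $\Gamma$ and the numbers $1/z_\gamma$ for $\gamma\in S$. Then $\Gamma\le\SL(2,A)/\{\pm I\}$, so for infinitely many primes $p\ge5$, Lemma~\ref{reduction} gives a homomorphism $\phi:\Gamma\to\PSL(2,p)$. Each $z_\gamma$ is a unit of $A$ and so has non-zero image in $\mathbb F_p$. Hence $\phi(\gamma)\ne1$ for all $\gamma\in S$, and in particular $\ker\phi$ is torsion-free.

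Since $\phi(w)$ lies in the second derived subgroup of $\phi(\Gamma^+)$ and $\phi(w)^{60}\ne1$, the group $\phi(\Gamma^+)$ is neither metabelian nor of exponent dividing $60$. By Theorem~\ref{dickson}, it is the whole of $\PSL(2,p)$. So for any $\gamma\in\Gamma\setminus\Gamma^+$ there is some $\delta\in\Gamma^+$ with $\phi(\delta)=\phi(\gamma)$, and $\gamma\delta^{-1}$ is an orientation-reversing element of $\ker\phi$.
\end{proof}

\begin{remark}
Theorem~\ref{all} places no condition on the signature, so it also gives a second proof of Theorem~\ref{main}, with Dickson's theorem in place of Theorem~\ref{classical}. In terms of orbifolds, it shows that every compact hyperbolic $2$-orbifold whose underlying surface is non-orientable or has mirror boundary is the quotient of a closed non-orientable hyperbolic surface by a finite group of isometries.
\end{remark}

\end{document}
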